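\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb{C}}
\nc{\R}{\mathbb{R}}
\nc{\clL}{\mathcal{L}}
\nc{\clM}{\mathcal{M}}
\nc{\clT}{\mathcal{T}}
\nc{\bfy}{\mathbf{y}}
\nc{\frgl}{\mathfrak{gl}}
\nc{\frso}{\mathfrak{so}}
\nc{\frsp}{\mathfrak{sp}}
\nc{\ch}{\operatorname{ch}}
\nc{\tr}{\operatorname{tr}}
\nc{\wt}{\operatorname{wt}}
\nc{\spc}{\operatorname{sp}}
\nc{\AI}{\mathrm{AI}}
\nc{\Par}{\mathrm{Par}}
\nc{\SST}{\mathrm{SST}}
\nc{\vphi}{\varphi}
\nc{\vep}{\varepsilon}
\nc{\lm}{\lambda}
\nc{\Btil}{\widetilde{B}}
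\nc{\Etil}{\widetilde{E}}
\nc{\Ftil}{\widetilde{F}}
\nc{\Ehat}{\widehat{E}}
\nc{\Fhat}{\widehat{F}}
\nc{\phat}{\widehat{\varphi}}

\title[An elementary approach to $\AI$-tableaux]{An elementary approach to the $\AI$-tableau model for the special orthogonal group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Watanabe proved, by means of the $\imath$quantum group of type $\AI$, that the $\AI$-tableaux of a given shape form a connected $\AI$-crystal and compute the corresponding character of $SO_n(\C)$. We give a short combinatorial proof. Connectedness follows by induction on $n$, and the character formula by a single sign-reversing involution on binary matrices. From representation theory we use only classical character formulas.
\end{abstract}

\maketitle

\section{Introduction}
Semistandard tableaux of a fixed shape form a connected crystal, and their generating function is an irreducible character of $\frgl_n$. Both facts can be checked without quantum groups: the first by moving letters, the second by cancelling terms in a Jacobi--Trudi determinant. Our purpose is to do the same for the tableau model for $\frso_n=\frso_n(\C)$ found by Watanabe \cite{W21}.

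We first describe the model. Let $n\geq 3$, $m:=\lfloor n/2\rfloor$ and $I:=\{1,3,\dots,2m-1\}$. Weights of $\frso_n$ are written in the standard coordinates, and characters in the corresponding variables $y_i$, $i\in I$. Let $V(\nu)$ be the irreducible module of highest weight $\nu$, and $\Par_m$ the set of partitions with at most $m$ parts. For $\rho\in\Par_m$, put $\nu_\rho^\pm:=(\rho_1,\dots,\rho_{m-1},\pm\rho_m)$ and
$$
V_\rho:=\begin{cases}
V(\nu_\rho^+) & \text{if } \ell(\rho)<n/2,\\
V(\nu_\rho^+)\oplus V(\nu_\rho^-) & \text{if } \ell(\rho)=n/2.
\end{cases}
$$
For a semistandard tableau $T$ of shape $\rho$ with letters in $\{1,\dots,n\}$, let $KT$ be the result of replacing the first column by its complement in $\{1,\dots,n\}$. One calls $T$ an \emph{$\AI$-tableau} if $KT$ is again semistandard, and writes $\SST_n^{\AI}(\rho)$ for the set of these. In terms of the usual $\frgl_n$-crystal structure, the \emph{$\AI$-crystal structure} is given for $1\leq i<n$ by
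\begin{equation}\label{eq:AI}
(\Btil_iT,\ \deg_i(T)):=\begin{cases}
(\Etil_iT,\ \vep_i(T)) & \text{if $\vphi_i(T)$ is even},\\
(\Ftil_iT,\ \vep_i(T)+1) & \text{if $\vphi_i(T)$ is odd}.
\end{cases}
\end{equation}
The linear span of the tableaux is graded by the joint eigenvalues of the operators $H_i:T\mapsto\deg_i(T)\Btil_iT$, $i\in I$, so every graded subspace has a character. The main theorem of \cite{W21} (Theorems 1 and 3.3.6 there; see Remark \ref{rem:reading} for the last item) is the following.

\begin{Thm}\label{thm:main}
Let $\rho\in\Par_m$.
\begin{enumerate}
\item $\SST_n^{\AI}(\rho)$ is a connected $\AI$-crystal.
\item We have
$$
\ch V_\rho=\ch_{\AI}\SST_n^{\AI}(\rho):=\sum_{T\in\SST_n^{\AI}(\rho)}\ \prod_{i\in I}\frac{y_i^{\deg_i(T)}+y_i^{-\deg_i(T)}}{2}.
$$
\item If $\ell(\rho)<n/2$, then $\ch_{\AI}\SST_n^{\AI}(\rho)$ is the irreducible character $\ch V(\nu_\rho^+)$.
\item If $\ell(\rho)=n/2$, then $\{T+KT\mid T\in\SST_n^{\AI}(\rho)\}$ is a connected $\AI$-crystal, and its span has character $\ch V(\nu_\rho^+)$. The span of the vectors $T-KT$ has character $\ch V(\nu_\rho^-)$.
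\end{enumerate}
\end{Thm}

The only earlier proof we know is the original one. It imports from \cite{W23} a highest weight theory for the crystal limits of modules over the $\imath$quantum group of type $\AI$, classifies the singular $\AI$-tableaux, and computes the crystals explicitly for $n=3,4$. None of these steps is needed here, and neither is insertion. We regard a tableau as a binary matrix, and observe that the $\AI$-tableaux are the matrices killed by a family of operators which preserve every $\deg_i$. These operators cancel all other matrices from the classical determinant for $\ch V_\rho$. Connectedness is proved separately, by an induction which becomes available once more shapes are allowed.

Several ingredients have a history. The two crystal structures on binary matrices and their use in cancellations are treated by van Leeuwen \cite{vL06}; Lemma \ref{lem:double} belongs to that theory. The map $K$ and the statement of Lemma \ref{lem:K} are due to Watanabe \cite[Section 2.4]{W21}. We prove both lemmas directly. Our involution is a version of the reflection principle of Gessel and Zeilberger \cite{GZ92}, and Fulmek and Krattenthaler \cite{FK97} gave lattice path proofs of determinant formulas for other orthogonal tableaux. Conditions on the first two columns like \eqref{eq:short} below go back to Proctor \cite{Pr94}. Closest to our viewpoint is Svyatnyy \cite{Sv25}, who identifies the tableaux satisfying \eqref{eq:short} with the components of a tensor power of a spin crystal of type $D$, in accordance with skew Howe duality (see Wenzl \cite{We20} for a quantum version of this duality). The point we add is that the type $D$ operators preserve Watanabe's degrees, so that they give the character and not only the dimension.

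Section \ref{sec:comb} sets up the operators and proves connectedness. Section \ref{sec:rep} states the classical formulas that we quote, computes the characters, and concludes the proof of Theorem \ref{thm:main}.

\subsection*{Notation}
\begin{itemize}
\item $[a,b]$: the set of integers $c$ with $a\leq c\leq b$.
\item $\ell(\lm)$, $\lm'_j$: the number of parts and the length of the $j$-th column of a partition $\lm$.
\item $\SST_n(\lm)$: the set of semistandard tableaux of shape $\lm$ with letters in $[1,n]$.
\item $T(r,j)$: the entry of a tableau $T$ in row $r$ and column $j$.
\end{itemize}
Crystal operators may take the value $0$. When we say that one of them preserves a set or a function, we refer to its nonzero values.

\section{Combinatorics}\label{sec:comb}
In this section, we describe $\AI$-tableaux by operators on binary matrices and show that they form a connected $\AI$-crystal. Any $n\geq1$ is allowed here.

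\subsection{Binary matrices}
We recall the signature rule (cf.\ \cite[Section 2.4]{BS17}). Let $u=(u_1,\dots,u_N)$ be a sequence in $\{0,+1,-1\}$, with partial sums $s_0=0,s_1,\dots,s_N$. Repeatedly pair a $-$ with a later $+$ whenever only zeros and paired signs lie between them. The unpaired signs then read $+^{\vphi}-^{\vep}$. The unpaired $+$'s stand where the partial sums first reach $1,2,\dots$, so that
\begin{equation}\label{eq:max}
\vphi=\max(s_0,\dots,s_N),\qquad \vphi-\vep=s_N.
\end{equation}
The operator $F$ changes the last unpaired $+$ to $-$, and $E$ changes the first unpaired $-$ to $+$; the result is $0$ if there is no such sign. Neither alters the pairs. Thus the \emph{string} through $u$ consists of the sequences with unpaired part $+^a-^{L-a}$, $a\in[0,L]$, where $L=\vphi+\vep$ is its \emph{length}.

Fix $k\geq2$, and let $\clM$ be the set of $n\times k$ matrices with entries in $\{0,1\}$. We identify $M\in\clM$ with the tuple $(C_1,\dots,C_k)$ of sets $C_j:=\{t\mid M_{t,j}=1\}$, and write $c_j(t):=|C_j\cap[1,t]|$. For $i\in[1,n-1]$ and $j\in[1,k-1]$, consider the sequences
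$$
u^i:=(M_{i,l}-M_{i+1,l})_{l\in[1,k]},\qquad v^j:=(M_{t,j+1}-M_{t,j})_{t\in[1,n]}.
$$
Changing a sign in either sequence amounts to exchanging two adjacent entries of $M$. Hence the signature rule for $u^i$ defines maps $\Etil_i,\Ftil_i,\vphi_i,\vep_i$ on $\clM$, and the rule for $v^j$ defines maps $\Ehat_j,\Fhat_j,\phat_j$.

\begin{lem}\label{lem:double}
Let $i\in[1,n-1]$ and $j\in[1,k-1]$. Then $\Ehat_j,\Fhat_j$ preserve $\vphi_i$ and $\vep_i$, and $\Etil_i,\Ftil_i$ preserve $\phat_j$.
\end{lem}

\begin{proof}
Looking at the submatrix in rows $i,i+1$ and columns $j,j+1$, we see that
\begin{equation}\label{eq:block}
(u^i_j,u^i_{j+1})=(\pm,\mp)\iff(v^j_i,v^j_{i+1})=(\mp,\pm).
\end{equation}
Let $M'=\Fhat_jM$. We may assume that the exchange takes place in row $i$ or $i+1$, since otherwise $u^i$ is unchanged. Among the partial sums $s_0,\dots,s_k$ of $u^i$, only $s_j$ changes. The changed sign of $v^j$ is unpaired in both $M$ and $M'$, so neither matrix has $(v^j_i,v^j_{i+1})=(-,+)$. By \eqref{eq:block}, both satisfy $s_j\leq\max(s_{j-1},s_{j+1})$. Now \eqref{eq:max} gives the first assertion. For the second, interchange the roles of $u^i$ and $v^j$, and use the lower signs in \eqref{eq:block}.
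\end{proof}

We identify a semistandard tableau with the tuple of its columns, followed by empty sets; $k$ is always taken large enough. The partial sums of $v^j$ are $c_{j+1}(t)-c_j(t)$. They are all nonpositive if and only if $|C_j|\geq|C_{j+1}|$ and the $r$-th smallest element of $C_j$ is at most that of $C_{j+1}$ for all $r\leq|C_{j+1}|$. Hence $M$ is a semistandard tableau if and only if $\phat_j(M)=0$ for all $j\in[1,k-1]$.

In particular, $\Etil_i,\Ftil_i$ preserve $\SST_n(\lm)$. They are the usual crystal operators, used in \cite{W21}. Indeed, $u^i$ is the $i$-signature of the column reading word, after cancelling the adjacent pairs $(i+1,i)$ that come from a single column.

\subsection{The $\AI$-crystal structure}
Define $\Btil_i$ and $\deg_i$ on all of $\clM$ by \eqref{eq:AI}. On a string of length $L$, the operator $\Btil_i$ interchanges the elements with $\vphi_i=2a$ and $\vphi_i=2a+1$, and both have degree $L-2a$. If $L$ is even, one element is left over; it has degree $0$ and is sent to $0$. The three properties below are the axioms of an $\AI$-crystal.

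\begin{lem}\label{lem:axioms}
Let $M\in\clM$ and $M':=\Btil_iM\neq0$.
\begin{enumerate}
\item $\Btil_iM'=M$ and $\deg_i(M')=\deg_i(M)$.
\item If $|i-l|=1$, then $\deg_l(M')-\deg_l(M)=\pm1$.
\item If $|i-l|>1$, then $\deg_l(M')=\deg_l(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have just seen (1), and in (3) the sequence $u^l$ is unchanged. In (2), a single term of $u^l$ changes by one; by symmetry, assume that it increases. By \eqref{eq:max}, $(\vphi_l,\vep_l)$ becomes $(\vphi_l+1,\vep_l)$ or $(\vphi_l,\vep_l-1)$. In both cases $\deg_l$ changes by one.
\end{proof}

Define an involution of $\clM$ by $K(C_1,C_2,\dots,C_k):=([1,n]\setminus C_1,C_2,\dots,C_k)$, and set $K0:=0$.

\begin{lem}\label{lem:K}
The map $K$ commutes with $\Btil_i$ and preserves $\deg_i$ for all $i\in[1,n-1]$.
\end{lem}

\begin{proof}
The effect of $K$ on $u^i$ is to negate its first term. If this term is $0$, the claim is clear. Otherwise we may assume that it is $+$ for $M$ and $-$ for $KM$. Let $+^a-^b$ be the unpaired part of $(u^i_2,\dots,u^i_k)$, so that the unpaired part for $M$ is $+^{a+1}-^b$.

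If $a>0$, the unpaired part for $KM$ is obtained from this by deleting the first two $+$'s. Hence the degrees agree, and $\Btil_i$ either kills both matrices or acts on both in the same column, which is not the first.

If $a=0$, the unpaired parts are $+-^b$ and $-^{b+1}$. Both degrees equal $b+1$, and $\Btil_i$ acts on both matrices in the first column. Exchanging two entries of a column commutes with $K$, so the lemma follows.
\end{proof}

\subsection{$\AI$-tableaux}
We add an index $j=0$ by setting
$$
v^0(M):=v^1(KM),\quad \phat_0(M):=\phat_1(KM),\quad \Ehat_0:=K\Ehat_1K,\quad \Fhat_0:=K\Fhat_1K.
$$
Lemmas \ref{lem:double} and \ref{lem:K} immediately give the key fact.

\begin{prop}\label{prop:key}
For all $i\in[1,n-1]$ and $j\in[0,k-1]$, the operators $\Ehat_j,\Fhat_j$ preserve $\deg_i$, and $\Btil_i$ preserves $\phat_j$.
\end{prop}

Call $M\in\clM$ \emph{good} if $\phat_j(M)=0$ for all $j\in[0,k-1]$, that is, if both $M$ and $KM$ are semistandard tableaux. For an arbitrary partition $\lm$, let $\clT_n(\lm)$ be the set of good tableaux of shape $\lm$. Then $\clT_n(\rho)=\SST_n^{\AI}(\rho)$ for $\rho\in\Par_m$. The partial sums of $v^0$ are $c_1(t)+c_2(t)-t$, so a tableau in $\SST_n(\lm)$ is good if and only if
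\begin{equation}\label{eq:short}
c_1(t)+c_2(t)\leq t\quad\text{for all } t\in[1,n].
\end{equation}

\begin{cor}\label{cor:closed}
The set $\clT_n(\lm)$ is an $\AI$-crystal. If $\ell(\lm)=n/2$, then $K$ is an automorphism of it.
\end{cor}

\begin{proof}
The first assertion follows from Proposition \ref{prop:key} and Lemma \ref{lem:axioms}. The map $K$ preserves goodness, and it preserves the shape when $\ell(\lm)=n/2$, so the second follows from Lemma \ref{lem:K}.
\end{proof}

\subsection{Connectedness}
Two elements are \emph{connected} if a sequence of operators $\Btil_i$ carries one to the other. This is an equivalence relation by Lemma \ref{lem:axioms} (1).

\begin{prop}\label{prop:conn}
For every $n\geq1$ and every partition $\lm$, any two elements of $\clT_n(\lm)$ are connected.
\end{prop}

\begin{proof}
We use induction on $n$. The set $\clT_1(\lm)$ has at most one element, so let $n\geq2$. Divide $\clT_n(\lm)$ into classes according to the shape $\mu$ occupied by the letters less than $n$. By \eqref{eq:short}, erasing the $n$'s is a bijection from a nonempty class onto $\clT_{n-1}(\mu)$. It commutes with $\Btil_1,\dots,\Btil_{n-2}$, so each class is connected.

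Fix a class, and let $r$ be the number of columns of $\lm$ in which its members have no $n$. At most one class has $r=0$. It therefore suffices to find, when $r>0$, a member $S$ with $\vphi_{n-1}(S)$ odd, for then $\Btil_{n-1}S=\Ftil_{n-1}S$ lies in a class with smaller $r$.

Let $S$ be obtained by filling the $j$-th column of $\mu$ with $[n-\mu'_j,n-1]$ for every $j$, and $\lm/\mu$ with $n$'s. It is semistandard. Condition \eqref{eq:short} holds for $t=n$ because it depends only on $\lm$, and it is trivial when $c_2(t)=0$. For the other $t$, the inequality $\mu'_1+\mu'_2\leq n-1$ gives
\begin{equation}\label{eq:slack}
c_1(t)+c_2(t)=\mu'_1+\mu'_2-2(n-1-t)\leq t-(n-1-t).
\end{equation}
So $S$ belongs to our class. The columns containing $n-1$ are exactly the first $\mu_1$. Hence $u^{n-1}$ has $r$ signs $+$, all preceding its signs $-$, and $\vphi_{n-1}(S)=r$. If $r$ is odd, we are done.

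If $r$ is even, then $\mu_1\geq r\geq2$, so $\mu'_2\geq1$ and $\mu'_1\leq n-2$. We can thus subtract $1$ from every entry in the first column of $\mu$, obtaining a semistandard tableau $S'$. This raises $c_1(t)$ by at most one, and only for $t\leq n-2$, where \eqref{eq:slack} leaves room. So $S'$ also belongs to our class. The first term of $u^{n-1}$ has dropped by one and the others are unchanged. By \eqref{eq:max}, $\vphi_{n-1}(S')=r-1$, which is odd.
\end{proof}

\section{Comparison with the characters of $\frso_n$}\label{sec:rep}
In this section, we compute the characters in Theorem \ref{thm:main}. We fix $n\geq3$, $\rho\in\Par_m$ and $k\geq\max(2,\rho_1)$.

\subsection{Classical character formulas}
Let $e_r$ be the $r$-th elementary symmetric polynomial in the $n$ quantities $y_1,y_1^{-1},\dots,y_{2m-1},y_{2m-1}^{-1}$, followed by $1$ if $n$ is odd. Thus $e_r=0$ for $r\notin[0,n]$, and $e_r=e_{n-r}$. The dual Jacobi--Trudi form of Weyl's character formula \cite[Section 24.2]{FH91} reads
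\begin{equation}\label{eq:JT}
\ch V_\rho=\frac12\det\bigl(e_{\rho'_l-l+j}+e_{\rho'_l-l-j+2}\bigr)_{l,j\in[1,k]}.
\end{equation}
This is all we quote for items (1)--(3) of Theorem \ref{thm:main}.

For item (4), let $n=2m$, $\ell(\rho)=m$ and $\sigma:=(\rho_1-1,\dots,\rho_m-1)$. Let $\spc_\sigma$ be the irreducible character of $\frsp_{2m}$ of highest weight $\sigma$. Then
\begin{equation}\label{eq:diff}
\ch V(\nu_\rho^+)-\ch V(\nu_\rho^-)=\spc_\sigma\cdot\prod_{i\in I}(y_i-y_i^{-1}),
\end{equation}
since, by Weyl's formulas in types $D$ and $C$ \cite[Section 24.2]{FH91}, both sides equal
$$
\frac{\det\bigl(y_i^{\rho_r+m-r}-y_i^{-(\rho_r+m-r)}\bigr)_{r\in[1,m],\,i\in I}}{\prod_{i,l\in I,\ i<l}(y_i+y_i^{-1}-y_l-y_l^{-1})}.
$$
A \emph{King tableau} is an $S\in\SST_{2m}(\sigma)$ with $S(r,1)\geq2r-1$ for all $r\leq\ell(\sigma)$. King's formula \cite{Ki76} (see also \cite{FK97}) states that
\begin{equation}\label{eq:King}
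\spc_\sigma=\sum_{S\text{ King}}\bfy^{\wt(S)}.
\end{equation}
Here, for any $n$ and $M\in\clM$, we put $\bfy^{\wt(M)}:=\prod_{i\in I}y_i^{\vphi_i(M)-\vep_i(M)}$. By \eqref{eq:max}, the exponent of $y_i$ is the number of letters $i$ minus the number of letters $i+1$.

\subsection{The character of $\SST_n^{\AI}(\rho)$}
For $M\in\clM$, set
$$
\chi(M):=\prod_{i\in I}\frac{y_i^{\deg_i(M)}+y_i^{-\deg_i(M)}}{2}.
$$
The operators $\Etil_i,\Ftil_i$ for distinct $i\in I$ involve disjoint pairs of rows. So they divide $\clM$ into products of strings, one string for each $i\in I$. We call these products \emph{blocks}.

\begin{lem}\label{lem:string}
If $X$ is a block whose strings have lengths $L_i$, $i\in I$, then
\begin{equation}\label{eq:string}
\sum_{M\in X}\chi(M)=\prod_{i\in I}\frac{y_i^{L_i+1}-y_i^{-L_i-1}}{y_i-y_i^{-1}}=\sum_{M\in X}\bfy^{\wt(M)}.
\end{equation}
Consequently, for any integers $a_1,\dots,a_k$, the sum of $\chi(M)$ over the matrices with $|C_j|=a_j$ for all $j$ is $e_{a_1}\cdots e_{a_k}$.
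\end{lem}

\begin{proof}
Both sums factor over $I$. Along a string of length $L$, the degrees are $L,L,L-2,L-2,\dots$, ending with $1,1$ or a single $0$, while $\vphi-\vep$ takes the values $L,L-2,\dots,-L$. Each of the two sums thus has the factor $y^L+y^{L-2}+\dots+y^{-L}$ for this string, which proves \eqref{eq:string}. The matrices with given column sums form a union of blocks, and summing $\bfy^{\wt(M)}$ over them column by column gives $e_{a_1}\cdots e_{a_k}$.
\end{proof}

\begin{prop}\label{prop:char}
We have $\ch V_\rho=\sum_{T\in\clT_n(\rho)}\chi(T)$.
\end{prop}

\begin{proof}
Let $W$ be the group of signed permutations of the coordinates of $\R^k$ with an even number of sign changes. For $w\in W$, the determinant $\det w$ is the sign of the underlying permutation. Define $x(M),\xi\in\R^k$ by
$$
x_j(M):=|C_j|-\tfrac n2-j+1,\qquad \xi_j:=\rho'_j-\tfrac n2-j+1,
$$
and put $f_z:=e_{n/2+z}$, so that $f_z=f_{-z}$. The $(l,j)$-entry in \eqref{eq:JT} is $f_{\xi_l+j-1}+f_{-\xi_l+j-1}$. Expand the determinant as a sum over a permutation and a choice of sign in each column. The two choices in column $1$ give equal terms, so the factor $\frac12$ amounts to requiring an even number of minus signs. By Lemma \ref{lem:string},
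\begin{equation}\label{eq:alt}
\ch V_\rho=\sum_{w\in W}\det(w)\prod_{j=1}^kf_{(w\xi)_j+j-1}=\sum_{\substack{(w,M)\in W\times\clM\\ x(M)=w\xi}}\det(w)\,\chi(M).
\end{equation}

We now cancel the terms in which $M$ is not good. For such $M$, take the lexicographically least $(t,j)\in[1,n]\times[0,k-1]$ for which the $t$-th partial sum of $v^j$ equals $1$. Then the unpaired part of $v^j$ is $+^a-^b$ with $a\geq1$, and its first $+$ is in position $t$. Let $M^*$ be the matrix obtained from $M$ by a power of $\Ehat_j$ or $\Fhat_j$ for which this unpaired part is
$$
+^{b+1}-^{a-1}.
$$
The first $t$ rows are unchanged. Hence $M^*$ is not good, it gives the same $(t,j)$, and $M^{**}=M$. By Proposition \ref{prop:key}, $\chi(M^*)=\chi(M)$.

If $j\geq1$, passing to $M^*$ negates $x_{j+1}-x_j=a-b-1$, and keeps $x_j+x_{j+1}$ and the other coordinates. So $x(M^*)=\tau_jx(M)$, where $\tau_j$ interchanges $x_j$ and $x_{j+1}$. Since $K$ negates $x_1$, the same holds for $j=0$ with $\tau_0:(x_1,x_2)\mapsto(-x_2,-x_1)$. Every $\tau_j$ lies in $W$ and has determinant $-1$. Therefore the involution $(w,M)\mapsto(\tau_jw,M^*)$ cancels all these terms.

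If $M$ is good, then $|C_1|\geq\dots\geq|C_k|$ and $|C_1|+|C_2|\leq n$, so $x=x(M)$ satisfies
$$
|x_1|<-x_2<\dots<-x_k.
$$
So does $\xi$. If $x=w\xi$, then $w$ has trivial underlying permutation and changes no sign in positions $2,\dots,k$. By parity, $w=1$. Hence the remaining terms of \eqref{eq:alt} are exactly those with $w=1$ and $M\in\clT_n(\rho)$.
\end{proof}

\begin{ex}
Let $n=3$, $\rho=(2)$ and $k=2$. Then \eqref{eq:alt} is $e_1e_1-e_0e_2-e_3e_3$. The involution matches $(\{p\},\{q\})$ with $(\emptyset,\{q,p\})$ for $p>q$, and $(\{1\},\{1\})$ with $([1,3],[1,3])$. There remain the one-row tableaux $12,22,13,23,33$, on which $\deg_1$ equals $2,2,1,1,0$.
\end{ex}

\subsection{The case $\ell(\rho)=n/2$}
Assume that $n=2m$ and $\ell(\rho)=m$. Extend $\Btil_i$ and $K$ linearly to $\clL:=\C\clT_n(\rho)$. The operators $H_i$, $i\in I$, commute with each other because they involve disjoint rows, and with $K$ by Lemma \ref{lem:K}. They are diagonalizable, since $H_i$ multiplies $T\pm\Btil_iT$ by $\pm\deg_i(T)$. Their joint eigenspaces are the weight spaces defined in \cite[Section 2.3]{W21}, and the character of a graded subspace is the trace of $\bfy^H:=\prod_{i\in I}y_i^{H_i}$ on it. Let $\clL^\pm$ be the $(\pm1)$-eigenspace of $K$, which is spanned by the vectors $T\pm KT$.

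\begin{prop}\label{prop:half}
We have $\ch\clL^\pm=\ch V(\nu_\rho^\pm)$.
\end{prop}

\begin{proof}
For $T\in\clT_n(\rho)$ with degrees $d_i:=\deg_i(T)$, we have
\begin{equation}\label{eq:yH}
\bfy^HT=\prod_{i\in I}\left(\frac{y_i^{d_i}+y_i^{-d_i}}2+\frac{y_i^{d_i}-y_i^{-d_i}}2\,\Btil_i\right)T.
\end{equation}
The coefficient of $T$ here is $\chi(T)$, so $\ch\clL^++\ch\clL^-=\ch V_\rho$ by Proposition \ref{prop:char}. It remains to show that $\ch\clL^+-\ch\clL^-=\tr(K\bfy^H)$ equals the right-hand side of \eqref{eq:diff}.

We need the coefficient of $KT$ in \eqref{eq:yH}. Write $T=(C,S)$, where $C$ is the first column and $S\in\SST_n(\sigma)$ is the rest. The matrices $T$ and $KT$ differ in every entry of the first column and nowhere else. So $KT$ occurs exactly when every $\Btil_i$, $i\in I$, acts on $T$ in the first column, and it then comes from the product of all these operators. By the case distinction in the proof of Lemma \ref{lem:K}, this happens if and only if
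$$
|C\cap\{i,i+1\}|=1\quad\text{and}\quad\vphi_i(S)=0\qquad\text{for all } i\in I,
$$
and in that case $d_i=\vep_i(S)+1$.

There are $2^m$ such sets $C$. For each of them, the $r$-th smallest elements of $C$ and of its complement are $2r-1$ and $2r$ in some order. Hence $(C,S)$ is good if and only if $S(r,1)\geq2r$ for all $r\leq\ell(\sigma)$. Let $Z$ be the set of $S\in\SST_n(\sigma)$ which satisfy these inequalities and have $\vphi_i(S)=0$ for all $i\in I$. We obtain
\begin{equation}\label{eq:twisted}
\tr(K\bfy^H)=\sum_{S\in Z}\ \prod_{i\in I}\bigl(y_i^{\vep_i(S)+1}-y_i^{-\vep_i(S)-1}\bigr).
\end{equation}

King's condition says that, for every $r$, the first column of $S$ has at most $r$ letters in $[1,2r]$. It is preserved by $\Etil_i,\Ftil_i$ for $i\in I$, so the King tableaux form a union of blocks. Each block has a unique element $S$ with $\vphi_i(S)=0$ for all $i\in I$, and its strings have lengths $\vep_i(S)$. These elements are precisely the members of $Z$. Indeed, members of $Z$ are King tableaux; and if a King tableau has $S(r,1)=2r-1$, then its first column does not contain $2r$, whence $\vphi_{2r-1}(S)>0$. By \eqref{eq:string} and \eqref{eq:King}, the sum \eqref{eq:twisted} is therefore $\spc_\sigma\cdot\prod_{i\in I}(y_i-y_i^{-1})$.
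\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $\SST_n^{\AI}(\rho)=\clT_n(\rho)$. Items (2) and (3) are Proposition \ref{prop:char}. In particular, $\clT_n(\rho)$ is nonempty, and (1) follows from Corollary \ref{cor:closed} and Proposition \ref{prop:conn}.

Let $\ell(\rho)=n/2$. By Corollary \ref{cor:closed}, we have $\Btil_i(T+KT)=\Btil_iT+K\Btil_iT$, and $\deg_i(T+KT):=\deg_i(T)$ is well defined. The set of vectors $T+KT$ thus inherits the axioms and the connectedness from $\clT_n(\rho)$. The rest of (4) is Proposition \ref{prop:half}.
\end{proof}

\begin{rem}\label{rem:reading}
In \cite[Theorem 3.3.6 (4)]{W21}, the character identity is printed with $\ch_{\AI}\SST_n^{\AI}(\rho)$ on the left and $\ch V(\nu_\rho^+)$ on the right. This is a misprint, as it would contradict item (2). The argument given there concerns the span of the vectors $T+KT$ with its weight grading, and that is the statement proved above. (On $\AI$-tableaux, our $K$ is the map denoted by $K_1$ there.)
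\end{rem}

\end{document}
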